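\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\begin{document}

\title{The Time to Reach Microcanonical Equilibrium for Nonisolated Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A system with $N$ states in an energy shell is struck repeatedly by identical
pulses of quanta. We determine how many pulses are needed to bring it to
equilibrium. The pulses may be weak or strong, and no cancellation of phases is
postulated. Each pulse is followed by the same unitary rotation of the shell,
and our bounds hold for all but a fraction $1/N$ of such rotations,
simultaneously for all initial states. Under a mild condition on the scattering
operators, every pure state stays almost perfectly distinguishable from
equilibrium until $t_*=\ln N/s$ pulses have arrived, where $s$ is the entropy
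of one outgoing pulse, and then relaxes abruptly. The shape of the transition
is obtained; when the outgoing pulse has an uneven spectrum it is Gaussian.
Correlations with a distant system are erased at $2t_*$. The final state is
microcanonical exactly when a pulse preserves the identity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A system that is repeatedly disturbed by its surroundings is expected to forget
how it was prepared. If the disturbances keep it within an energy shell of $N$
states, the expected outcome is the microcanonical density matrix
\begin{equation}\label{micro}
\rho=\one/N .
\end{equation}
Bander \cite{Bander} obtained eq.~(\ref{micro}) for a shell exposed to a train
of wave packets, which we too shall call photons. His derivation has three
limitations:
\begin{itemize}
\item[(i)] It postulates that interference terms between different scattering
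amplitudes vanish.
\item[(ii)] The pulses must be weak, since the evolution equation is solved to
first order in the amplitudes.
\item[(iii)] It does not say how many pulses are needed.
\end{itemize}

Much has been learned since. Such models are now called repeated interaction
systems \cite{BJM}, and their derivation from wave packet scattering has been
studied in Ref.~\cite{Jacob}. There are general criteria for the iterates of a
quantum channel to converge \cite{Burgarth}, and upper bounds on the
thermalization time for suitably designed baths \cite{baths}. For random
channels the known estimates concern the spectral gap \cite{Hastings,gap}. The
closest to our problem is due to Timhadjelt \cite{Timhadjelt}: for an equal
mixture of $k$ independent Haar unitaries, the $t$-th power of the channel
contracts traceless matrices by $[(1+o(1))/\sqrt k]^t$ in Hilbert--Schmidt norm
when $t$ is of order $\ln N$. Together with a count of ranks this gives an
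abrupt transition, or cutoff \cite{KRW}, at $(1+o(1))\ln N/\ln k$ for that
ensemble. When the outcomes of a collision have unequal probabilities, as they
do for any weak pulse, an estimate of this kind overshoots the true time.

Here we find the true time, and the shape of the transition, for a general
interaction. In place of (i) we let each pulse be followed by a rotation $U$ of
the shell, and prove the result for all $U$ outside a set of Haar measure
$1/N$. The same $U$ acts after every pulse, nothing is averaged, and the initial
state may be chosen with knowledge of $U$. This separates the problem from
decoupling theorems and noisy random circuits \cite{fresh}, where each unitary
is independent of the state on which it acts. Restriction (ii) is removed. The
answer to (iii) is that the distance from equilibrium is the probability that a
sum of independent random variables, the information carried off by the
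photons, is still below $\ln N$.

The classical counterpart is the cutoff at the ``entropic time'' of Bordenave,
Caputo and Salez \cite{BCS}; see also Ref.~\cite{LP}. From that work and from
decoupling we take the idea of discarding trajectories of atypical weight. A
union bound over $N$ starting points is not available for quantum states, so we
use operator norms instead. The needed estimate is a finite $N$ relative of
Haagerup's inequality \cite{Haagerup}. Its proof uses high moments of the
centered matrix $U\otimes\bar U$, as do Hastings \cite{Hastings} and Bordenave
and Collins \cite{BC}, but allows arbitrary deterministic maps between the
factors.

The model and the result are given in Sec.~\ref{sec:int}. In
Sec.~\ref{sec:evol} we decompose the evolution exactly and estimate the pieces.
The proof is completed in Sec.~\ref{sec:equil}. Weak and strong pulses, local
rotations and the limits of the result are discussed in Sec.~\ref{sec:concl}.

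\section{Interactions and the entropy of a pulse}\label{sec:int}

As in Ref.~\cite{Bander}, the photons do not take the system out of the shell,
and each pulse has left before the next arrives. Let $S$ be the exact scattering
operator and $|\psi\rangle$ the incoming packet, with any number of photons; a
mixed packet is first purified. Tracing over the photons gives the channel
\begin{equation}
\Lambda(\rho)=\sum_a K_a\rho K_a^\dagger,\qquad
K_a=\langle a|S|\psi\rangle,\qquad \sum_aK_a^\dagger K_a=\one .
\end{equation}
Write $\tau=N^{-1}\Tr$. We choose the $|a\rangle$ to be the eigenvectors of the
outgoing photon state when the system is in the state (\ref{micro}). Then
\begin{equation}\label{orth}
\tau(K_a^\dagger K_{a'})=p_a\delta_{a,a'},\qquad\sum_ap_a=1 .
\end{equation}
We keep only the $p_a>0$, of which there are at most $N^2$. We assume that there
are at least two, since otherwise $\Lambda$ is unitary. One period of the
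evolution is
\begin{equation}
\Phi(\rho)=U\Lambda(\rho)U^\dagger .
\end{equation}
The rotation $U$ may be viewed as motion within the shell between pulses or, for
an exactly degenerate shell, as part of the scattering operator.

Let $\xi$ take the value $-\ln p_a$ with probability $p_a$, and set
\begin{equation}
s=\E\,\xi,\qquad v=\operatorname{Var}\xi,\qquad s_2=-\ln\sum_ap_a^2 .
\end{equation}
Thus $s$ is the entropy of the outgoing pulse, or entropy exchange
\cite{Schumacher}. For matrices, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$
are the operator, Hilbert--Schmidt and trace norms. The errors will depend on
\begin{equation}\label{params}
\begin{gathered}
\kappa=\sum_a\frac{\|K_a\|^2}{\sqrt{p_a}},\qquad
\bar s=\Big\|\sum_a\ln(1/p_a)\,K_a^\dagger K_a\Big\|,\\
L=\kappa\Big(1+\frac1{s_2}\Big)\ln N,\qquad
b=\Big\lceil\frac{100\ln L}{s_2}\Big\rceil .
\end{gathered}
\end{equation}
Since $\|K_a\|^2\ge p_a$, we have $\kappa\ge\sum_a\sqrt{p_a}$. Jensen's
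inequality then gives
\begin{equation}\label{order}
s_2\le s\le2\ln\kappa,\qquad s\le\bar s .
\end{equation}

If $\rho_*$ is the stationary state of $\Phi$, the distances of interest are
\begin{equation}
d_\rho(t)=\tfrac12\|\Phi^t(\rho)-\rho_*\|_1,\qquad
d_\diamond(t)=\tfrac12\sup_Y\|(\Phi^t\otimes\mathrm{id})(Y)-\rho_*\otimes Y_R\|_1 .
\end{equation}
The supremum is over joint states $Y$ of the shell and a reference system $R$,
with marginal $Y_R$. It is enough to take $Y$ pure and $R$ of dimension $N$.
Both distances are nonincreasing in $t$.

For an initial state with eigenvalues $q_i$, let $\xi_0$ equal $-\ln q_i$ with
probability $q_i$; for a pure state $\xi_0=0$. Let $\xi_1,\xi_2,\dots$ be copies
of $\xi$, independent of each other and of $\xi_0$, and put
\begin{equation}
J_t=\xi_0+\xi_1+\cdots+\xi_t .
\end{equation}

\medskip\noindent
\textbf{Theorem.} \emph{Let $N\ge3$ and $N\ge L^{100}$. For all $U$ outside a
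set of Haar measure at most $1/N$, the channel $\Phi$ has a unique stationary
state $\rho_*$, and for every density matrix $\rho$, every integer $t\ge0$ and
every $\Delta\ge50\ln L$,}
\begin{align}
d_\rho(t+2b)&\le\Prob(J_t<\ln N)+L^{-3},\label{upper}\\
d_\rho(t)&\ge\Prob(J_t<\ln N-2\Delta)-b\bar s/\Delta-L^{-3}.\label{lower}
\end{align}
\emph{The same inequalities hold for $d_\diamond$ with $\xi_0=-\ln N$.}
\medskip

If $\Lambda(\one)=\one$, then $\rho_*$ is the microcanonical state. Otherwise it
is not, since $\Phi(\rho_*)=\rho_*$ and the triangle inequality give
$\|\rho_*-\one/N\|_1\ge\frac12\|\Lambda(\one/N)-\one/N\|_1$. The condition
$\Lambda(\one)=\one$ is implicit in Ref.~\cite{Bander}, where the uniform
distribution is taken as the null vector of the rate matrix.

The two bounds match under mild conditions. Define
\begin{equation}
t_*=\frac{\ln N}{s},\qquad w=\frac{\bar s}{s_2}\ln L .
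\end{equation}

\medskip\noindent
\textbf{Corollary.} \emph{Consider a sequence of channels with $N\to\infty$ and
$w=o(\ln N)$, and rotations outside the exceptional sets.}

\emph{(a) Fix $0<\eta<1$. Then $d_\rho(t)\to1$ for $t\le(1-\eta)t_*$, uniformly
over pure $\rho$, and $d_\rho(t)\to0$ for $t\ge(1+\eta)t_*$, uniformly over all
$\rho$.}

\emph{(b) If also $w=o(\sqrt{vt_*})$, then for each real $x$, uniformly over
pure $\rho$,}
\begin{equation}\label{profile}
d_\rho\Big(\Big\lfloor t_*+\frac{x\sqrt{vt_*}}{s}\Big\rfloor\Big)
\longrightarrow\frac1{\sqrt{2\pi}}\int_x^\infty e^{-y^2/2}\,dy .
\end{equation}
\emph{Both statements hold for $d_\diamond$ with $2t_*$ in place of $t_*$.}

\section{Time evolution of the density matrix}\label{sec:evol}

We assume the hypotheses of the Theorem. Since $L\ge\ln N$, they force
$L\ge\ln N>600$. Put
\begin{equation}
r=e^{-s_2/2},\qquad\ell_0=\lceil3\ln N/s_2\rceil .
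\end{equation}
From eqs.~(\ref{params}) and (\ref{order}),
\begin{equation}\label{sizes}
r^{-1}\le\kappa\le L,\qquad r^b\le L^{-50},\qquad b\le L+1,\qquad
\ell_0+2b\le6L .
\end{equation}

Adjoints of linear maps on matrices refer to the Hilbert--Schmidt inner product.
The diamond norm $\|A\|_\diamond$ is the norm of $A\otimes\mathrm{id}$ induced
by the trace norm. We use the maps
\begin{equation}
W(X)=UXU^\dagger,\quad\Pi(X)=\tau(X)\one,\quad Q=\mathrm{id}-\Pi,\quad
W^\circ=W-\Pi=QWQ .
\end{equation}

\subsection{Evolution with a weighted photon record}

To keep track of the information in the photons, define
\begin{equation}
\Lambda_z(X)=\sum_ap_a^zK_aXK_a^\dagger,\qquad
\varphi(z)=\tau(\Lambda_z(\one))=\E\,e^{-z\xi}.
\end{equation}
For imaginary $z$, $\Lambda_z$ consists of the scattering isometry,
multiplication on one side by a unitary photon operator, and a partial trace.
Hence $\Lambda_z$ does not increase the trace norm, and $\Lambda_z^\dagger$ does
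not increase the operator norm.

Fix $0\le\ell\le\ell_0$ and let $T=\ell+2b$. We weight only the middle $\ell$
pulses: $\Theta_j=\Lambda_z$ for $b<j\le b+\ell$, and $\Theta_j=\Lambda$ for the
other $j\le T$. Put $\Phi_j=W\Theta_j$ and $\Psi_j=W^\circ\Theta_j$, and
\begin{equation}
G(z)=\Phi_T\cdots\Phi_1,\qquad G^\circ(z)=\Psi_T\cdots\Psi_1,\qquad
\rho_b=\Phi^b(\one/N).
\end{equation}
For $z=iy$ define
\begin{equation}
E_j=(\Theta_j\Psi_{j-1}\cdots\Psi_1)^\dagger(\one),\quad
F_j=\Psi_T\cdots\Psi_{j+1}(\one),\quad
c_{jk}=\tau(\Theta_j\Psi_{j-1}\cdots\Psi_{k+1}(\one)),
\end{equation}
and
\begin{equation}
Z_\ell(y)=\sum_{b<j\le T}\|E_j\|+\sum_{1\le j<T-b}\|F_j\|
+\sum_{3\le j\le T}\ \sum_{1\le k\le j-2}|c_{jk}| .
\end{equation}

\medskip\noindent
\textbf{Lemma 1.} \emph{For every $U$ and real $y$,}
\begin{equation}\label{decomp}
\big\|G(iy)-G^\circ(iy)-\varphi(iy)^\ell\rho_b\Tr(\cdot)\big\|_\diamond
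\le Z_\ell(y).
\end{equation}

\noindent\emph{Proof.} Insert $\Phi_j=\Psi_j+\Pi\Theta_j$ and sort the terms by
the first step at which $\Pi$ occurs:
\begin{equation}\label{first}
G(X)=G^\circ(X)+\sum_{j=1}^T\Tr(E_j^\dagger X)\,\Phi_T\cdots\Phi_{j+1}(\one/N).
\end{equation}
Since $\Lambda$ preserves the trace and $W^\circ$ has traceless output,
$E_1=\one$ and $E_j=0$ for $2\le j\le b$. A term with $j>b$ has diamond norm at
most $\|E_j\|$.

For the term $j=1$, let $g_j=\tau(\Phi_j\cdots\Phi_2(\one))$, so that $g_1=1$
and $|g_j|\le1$. Induction on $j$ gives
\begin{equation}\label{last}
\Phi_j\cdots\Phi_2(\one)=\sum_{k=1}^jg_k\,\Psi_j\cdots\Psi_{k+1}(\one).
\end{equation}
Take $j=T$ and divide by $N$. A term with $k<T-b$ has trace norm at most
$\|F_k\|$. For $k\ge T-b$ we have $g_k=g_T$, because the last $b$ steps preserve
the trace. These terms add up to $g_T\rho_b$, by the identity
\begin{equation}\label{rhob}
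N\rho_b=\sum_{k=0}^b(W^\circ\Lambda)^k(\one).
\end{equation}
Finally, eq.~(\ref{last}) for $j-1$ gives
$g_j=\tau(\Theta_j(\one))g_{j-1}+\sum_{k\le j-2}c_{jk}g_k$. The factor
$\tau(\Theta_j(\one))$ is $\varphi(iy)$ for $\ell$ values of $j$ and is $1$
otherwise. Therefore $|g_T-\varphi(iy)^\ell|\le\sum_{j,k}|c_{jk}|$.
\hfill$\square$

\subsection{The randomness estimate}

A linear map on matrices can be written $A(X)=\sum_\mu B_\mu XB'_\mu$, and is
thereby identified with the tensor $\sum_\mu B_\mu\otimes B_\mu'$. Besides the
norm $\|A\|_{2\to2}$ induced by $\|\cdot\|_2$, we use
\begin{equation}
|A|=N^{-1}(\Tr A^\dagger A)^{1/2},\qquad
\|A\|_\wedge=\min\sum_\mu\|B_\mu\|\,\|B'_\mu\| ,
\end{equation}
the minimum being over all such representations. The first is the $L^2$ norm of
the tensor with respect to $\tau\otimes\tau$. The second is submultiplicative
and bounds the norms of $A$ induced by $\|\cdot\|$ and by $\|\cdot\|_2$. As
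$\Pi$ is an average of unitary conjugations, $\|Q\|_\wedge\le2$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Let $h\ge2$ be even, $m\ge1$, $\lambda\ge1$ and
$\beta=8hm\lambda$, with $N\ge2\beta^6$. Let $A_1,\dots,A_{m-1}$ be
deterministic maps with $|A_j|\le1$ and $\|A_j\|_\wedge\le\lambda$, and let
$X,X'$ be deterministic matrices of norm at most $1$. For Haar distributed $U$,
form the chain}
\begin{equation}
{\cal C}=W^\circ A_{m-1}W^\circ\cdots A_1W^\circ .
\end{equation}
\emph{Then each of $\|{\cal C}\|_{2\to2}$, $\|{\cal C}(X)\|$,
$\|{\cal C}^\dagger(X)\|$ and $|\Tr X'{\cal C}(X)|$ has $h$-th moment at most
$N^2(8\beta^8)^h$.}

\medskip\noindent
\emph{Proof.} Since $U^\dagger$ is also Haar distributed, it suffices to bound
the expectations of
\begin{equation}\label{three}
\Tr({\cal C}{\cal C}^\dagger)^{h/2},\qquad
\Tr\big[{\cal C}(X){\cal C}(X)^\dagger\big]^{h/2},\qquad
|\Tr X'{\cal C}(X)|^h .
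\end{equation}
Each contains $h$ chains, some of them adjoints or complex conjugates;
these operations preserve $|A_j|$ and $\|A_j\|_\wedge$. Write
\[
{\cal C}=QWA^\circ_{m-1}W\cdots A_1^\circ WQ,\qquad A_j^\circ=QA_jQ ,
\]
so that $|A_j^\circ|\le1$ and $\|A^\circ_j\|_\wedge\le4\lambda$. There are
$n=hm$ factors $W$ or $W^\dagger$. The $\nu$-th contains one letter $U_\nu$ and
one letter $U_\nu^\dagger$, the subscript marking only the position.

\emph{Step 1: no factor is paired with itself.} For a permutation $\sigma$, let
$|\sigma|$ be the number of points minus the number of cycles. The Weingarten
formula and the bound of Collins and Matsumoto \cite{CM} state that
\begin{equation}\label{wg}
\begin{gathered}
\E\prod_{\nu=1}^nU_{i_\nu j_\nu}\bar U_{i'_\nu j'_\nu}
=\sum_{\sigma,\pi\in S_n}\mathrm{Wg}(\sigma^{-1}\pi)
\prod_\nu\delta_{i_\nu,i'_{\sigma(\nu)}}\delta_{j_\nu,j'_{\pi(\nu)}},\\
|\mathrm{Wg}(\sigma)|\le2\cdot4^{|\sigma|}N^{-n-|\sigma|}
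\quad\text{if }N^2\ge12n^{7/2}.
\end{gathered}
\end{equation}
The last condition holds here. If $\sigma(\nu)=\nu$ or $\pi(\nu)=\nu$, one
double index of the $\nu$-th factor is replaced by the identity matrix, which
the adjacent $Q$ annihilates. So we may restrict to $\sigma$ and $\pi$ without
fixed points. Put $k=|\sigma^{-1}\pi|$.

\emph{Step 2: the power of $N$.} Expand each $A_j^\circ$, and the $2h$ maps $Q$
at the ends of the chains, in the form $\sum B_\mu(\cdot)B_\mu'$. Each
expression in eq.~(\ref{three}) becomes a sum of products of $c$ traces, with
$c=2$, $1$ and $h$ respectively. In each trace the letters alternate with
deterministic matrices, whose positions we call corners. Every $A_j^\circ$
occupies two \emph{inner} corners, one between two letters $U$ and one between
two letters $U^\dagger$. The remaining $2h$ \emph{outer} corners lie between
letters of opposite kinds.

Let $\gamma$ send each of the $2n$ letters to the next one in its trace. Define
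$\alpha$ by $\alpha(U_\nu)=U^\dagger_{\sigma(\nu)}$ and
$\alpha(U^\dagger_{\pi(\nu)})=U_\nu$. The deltas in eq.~(\ref{wg}) identify the
left index of a letter $e$ with the right index of $\alpha(e)$. Label each
corner by the letter before it. The index sum then yields one trace of corner
matrices for each cycle of $\alpha\gamma$. Call these cycles faces, and let $F$
be their number. The pair $(\sigma,\pi)$ contributes at most
\begin{equation}\label{term}
2\cdot4^kN^\chi|{\cal V}|,\qquad\chi=F-n-k,
\end{equation}
where ${\cal V}$ is the product over faces of the normalized traces, summed over
the expansions.

We have $|\gamma|=2n-c$, $|\alpha|=n+k$ and $|\alpha\gamma|=2n-F$. The triangle
inequality $|\gamma|\le|\alpha|+|\alpha\gamma|$ gives $\chi\le c$. A face of
length one must consist of an outer corner, since $\alpha$ exchanges the two
kinds of letters. In the third expression of eq.~(\ref{three}) every outer
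corner lies between $U_\nu$ and $U_\nu^\dagger$ with the same $\nu$. There a
face of length one would require a fixed point, so $F\le n$ and $\chi\le0$. Thus
$\chi\le2$ in all three cases.

\emph{Step 3: few corners are irregular.} Call a face regular if it consists of
exactly two inner corners. Call the corners of all other faces irregular, and
let $D$ be their number. Let $F_1$ count the faces of length one, and $F_2$ the
faces of length two that are not regular. Each of these contains an outer
corner, so $F_1+F_2\le2h$. The sum of $(\text{length}-2)$ over all faces is
$2n-2F=-2(\chi+k)$. Faces of length at least three therefore contain at most
$3[F_1-2(\chi+k)]$ corners. Hence $D\le4F_1+2F_2-6(\chi+k)$, and
\begin{equation}\label{D}
D+6k\le x,\qquad x=8h-6\chi .
\end{equation}

\emph{Step 4: counting the pairs.} List the values $(\nu,\sigma(\nu))$ for which
$\sigma(\nu)\ne\pi(\nu)$; there are at most $2k$. List also $(\nu,\pi(\nu))$
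whenever the corner after $U_\nu$ is irregular. There are $D/2$ of these,
because a regular face has one corner after a $U$ and one after a $U^\dagger$.

The lists determine $(\sigma,\pi)$. Indeed, consider a maximal run of letters
$U$ in a trace. Its last letter is followed by an outer corner, so its value of
$\pi$ is listed. Whenever $\pi(\nu)$ is known, so is $\sigma(\nu)$. If $U_\mu$
immediately precedes $U_\nu$, then either $\pi(\mu)$ is listed, or the corner
between them lies in a regular face, which means
$U^\dagger_{\pi(\mu)}=\gamma(U^\dagger_{\sigma(\nu)})$. So we can work backwards
through the run. By eq.~(\ref{D}) the two lists together have at most $x/2$
entries. The number of pairs with a given $\chi$ is therefore at most
$(2n^2+1)^{x/2}\le(2n)^x$.

\emph{Step 5: the size of ${\cal V}$.} Choose a basis of Hermitian matrices that
is orthonormal for $\tau$. Each tensor $A_j^\circ$ becomes an $N^2\times N^2$
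array of Hilbert--Schmidt norm at most $1$, with one index for each of its
corners. A regular face contracts two such indices. The regular faces thus link
the tensors into closed loops and open paths.

A loop with only one tensor would join the two corners of that tensor. This
forces $\sigma(\nu)=\nu$ for an adjacent factor, and is excluded by Step 1. A
loop with two or more tensors is the trace of a product of at least two arrays
or their transposes, and has modulus at most $1$.

An open path ends in two irregular corners. Expand its first and last tensors in
representations attaining $\|\cdot\|_\wedge$. The arrays between them have
operator norm at most $1$, and $\tau(B^\dagger B)\le\|B\|^2$. So the path
produces a tensor in its two end corners with $\wedge$ norm at most
$(4\lambda)^2$. This also holds for a path with one tensor. There are at most
$D/2$ paths. The normalized trace of each remaining face is bounded by the
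product of the operator norms in it, and the $2h$ maps $Q$ cost a factor $2$
each. Hence $|{\cal V}|\le4^h(4\lambda)^D$.

By eq.~(\ref{D}), $4^k(4\lambda)^D\le(4\lambda)^x$. Summing eq.~(\ref{term}) and
using $N\ge2\beta^6$, we bound each expectation by
\begin{equation}\label{total}
2\cdot4^h\sum_{\chi\le2}N^\chi\beta^{8h-6\chi}
\le4\cdot4^h\beta^{8h}\,(N/\beta^6)^2\le\tfrac12N^2(8\beta^8)^h .
\end{equation}
\hfill$\square$

We apply Lemma 2 with $h$ the even integer in $[\ln N,\ln N+2)$, and write
$\|\cdot\|_{(h)}$ for the $L^h$ norm of a function of $U$. By eq.~(\ref{orth}),
\begin{equation}
|\Lambda_{iy}|=r,\qquad|\Lambda_{-1/2+iy}|=1,
\end{equation}
and both maps have $\wedge$ norm at most $\kappa$. After dividing each map by
its norm $|\cdot|$ we may take $\lambda=L^2$, by eq.~(\ref{sizes}). For $m\le6L$
we have $\beta\le96L^4\le L^5$, so $N\ge2\beta^6$. For a chain built from the
$\Theta_j$, the four quantities in Lemma 2 thus have $L^h$ norm at most
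$8e^2L^{40}\le L^{41}$ times the product of the $|\Theta_j|$ inside the chain.

For the terms of $Z_\ell(y)$ this gives
\begin{equation}
\big\|\,\|E_j\|\,\big\|_{(h)}\le L^{41}r^{b-1},\qquad
\big\|\,\|F_j\|\,\big\|_{(h)}\le\kappa L^{41}r^b,\qquad
\|c_{jk}\|_{(h)}\le\kappa L^{41}/N .
\end{equation}
The first two bounds are at most $L^{-8}$ and the third at most $L^{-58}$. Hence
$\|Z_\ell(y)\|_{(h)}\le L^{-6}$ for all $y$. In the same way, the $L^h$ norm of
$\|G^\circ(-\frac12+iy)\|_{2\to2}$ is at most $\kappa L^{41}r^{2b-1}\le L^{-57}$.
By eq.~(\ref{rhob}), that of $\|N\rho_b\|$ is at most
$1+b\kappa L^{41}\le L^{44}$.

Let $\omega(y)=\min(N,2/|y|,4/y^2)$, so that
$\int\omega\,dy/2\pi=(4+2\ln N)/\pi\le L$. Minkowski's inequality carries the
$L^h$ bounds over to integrals in $y$. By Markov's inequality, a variable
exceeds $L$ times its $L^h$ norm with probability at most $L^{-h}\le N^{-6}$. We
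apply this to fewer than $7L$ variables. Outside a set of measure $1/N$ we then
have, for all $0\le\ell\le\ell_0$,
\begin{gather}
\int\frac{dy}{2\pi}\,\omega(y)Z_\ell(y)\le L^{-4},\label{good1}\\
\int\frac{dy}{2\pi}\,\frac{6}{\frac14+y^2}\,
\|G^\circ(-\tfrac12+iy)\|_{2\to2}\le L^{-4},\label{good2}\\
\|N\rho_b\|\le L^{45}.\label{good3}
\end{gather}
None of these conditions refers to the initial state.

\section{Approach to equilibrium}\label{sec:equil}

Fix a rotation satisfying eqs.~(\ref{good1})--(\ref{good3}). We treat the two
distances together. Let ${\bf a}=(a_{b+1},\dots,a_{b+\ell})$ be the record of
the weighted pulses and $p_{\bf a}$ the product of their $p_a$. Then
$G(z)=\sum_{\bf a}p_{\bf a}^zG_{\bf a}$, where the $G_{\bf a}$ are completely
positive and sum to $\Phi^T$.

For $d_\rho$, write $\rho=\sum_iq_iY_i$ with $Y_i=|i\rangle\langle i|$ and
$q_i>0$, and set
\[
u=\ln(Nq_ip_{\bf a}),\qquad Y(z)=N^z\rho^{1+z},\qquad\varrho=\rho_b .
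\]
For $d_\diamond$, there is a single pure state $Y_1=Y$ with $q_1=1$, all maps
act as the identity on $R$, and we set
\[
u=\ln(N^2p_{\bf a}),\qquad Y(z)=N^{2z}Y,\qquad\varrho=\rho_b\otimes Y_R .
\]
In both cases $\|Y(iy)\|_1=1$, and $\|Y(-\frac12+iy)\|_2$ is the inverse square
root of the dimension of the space on which $Y(z)$ acts.

Let $f_\theta$ be the convolution of the indicator functions of
$[\theta-N,\theta]$ and $[0,1]$. It takes values in $[0,1]$, equals $1$ on
$[\theta-N+1,\theta]$, and vanishes outside $(\theta-N,\theta+1)$. On any
vertical line, with $y=\operatorname{Im}z$,
\begin{equation}\label{invert}
f_\theta(u)=\int\frac{dy}{2\pi}\,\hat f_\theta(z)e^{zu},\qquad
\hat f_\theta(z)=e^{-z\theta}\,\frac{(e^{zN}-1)(1-e^{-z})}{z^2}.
\end{equation}
We have $|\hat f_\theta(iy)|\le\omega(y)$ for every $\theta$, and
$|\hat f_0(z)|\le6/|z|^2$ on $\operatorname{Re}z=-\frac12$. The part of the
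evolved state selected by $f_\theta$ is
\begin{equation}
\Omega_\theta=\sum_{i,{\bf a}}f_\theta(u)\,q_iG_{\bf a}(Y_i)
=\int\frac{dy}{2\pi}\,\hat f_\theta(z)\,G(z)(Y(z)),\qquad
0\le\Omega_\theta\le\Phi^T(Y(0)).
\end{equation}
Define $\Omega^\circ_\theta$ by the same integral with $G^\circ$ in place of
$G$. It is traceless. It does not depend on the line of integration, because
$G^\circ(z)(Y(z))$ is a finite sum of exponentials $e^{zu}$. On the imaginary
axis, Lemma 1 and eq.~(\ref{good1}) give, for every $\theta$,
\begin{equation}\label{key}
\|\Omega_\theta-\Omega_\theta^\circ-m_\theta\varrho\|_1\le L^{-4},\qquad
m_\theta=\E f_\theta(\ln N-J_\ell).
\end{equation}

\emph{Upper bound.} Take $\theta=0$ and evaluate $\Omega_0^\circ$ on
$\operatorname{Re}z=-\frac12$. The trace norm is at most the square root of the
dimension times the Hilbert--Schmidt norm, and this factor is cancelled by
$\|Y(z)\|_2$. Tensoring with the identity does not change
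$\|G^\circ\|_{2\to2}$. So eq.~(\ref{good2}) gives
$\|\Omega_0^\circ\|_1\le L^{-4}$. With $X_+$ the positive part of $X$,
\begin{equation}
\tfrac12\|\Phi^T(Y(0))-\varrho\|_1=\Tr[\varrho-\Phi^T(Y(0))]_+
\le\Tr[\varrho-\Omega_0]_+\le1-m_0+2L^{-4}.
\end{equation}
Now $1-m_0\le\Prob(J_\ell<\ln N)+\Prob(J_\ell>N)$. By Markov's inequality the
last term is at most $(\ln N+\ell s)/N\le L^{-4}$. Thus
\begin{equation}\label{up2}
\tfrac12\|\Phi^{\ell+2b}(Y(0))-\varrho\|_1\le\Prob(J_\ell<\ln N)+3L^{-4}.
\end{equation}
For $t\ge\ell_0$ we also have
\begin{equation}\label{tail}
\Prob(J_t<\ln N)\le N\,\E e^{-J_t}\le N^2e^{-ts_2}\le1/N .
\end{equation}
Hence $\Phi^{\ell_0+2b}$ maps every state to within trace distance $4L^{-4}$ of
$\rho_b$. The difference of two states is a multiple of the difference of two
orthogonal states, so this map contracts all trace distances by a factor
$8L^{-4}$. It follows that $\rho_*$ exists, is unique, and satisfies
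\begin{equation}\label{star}
\tfrac12\|\rho_*-\rho_b\|_1\le4L^{-4}.
\end{equation}
Eqs.~(\ref{up2}) and (\ref{star}) prove eq.~(\ref{upper}) for $t\le\ell_0$. For
larger $t$ it follows from eq.~(\ref{tail}) and monotonicity.

\emph{Lower bound.} By eq.~(\ref{tail}) we may assume $t\le\ell_0$; take
$\ell=t$. Let ${\bf P}$ be the true distribution of the initial label and the
photon record,
\[
{\bf P}(i,a_1,\dots,a_j)=q_i\,\|UK_{a_j}\cdots UK_{a_1}|i\rangle\|^2 .
\]
For $d_\diamond$ we take $|i\rangle$ to be a maximally entangled state. The
trace of $\Omega_\theta$ is the mean of $f_\theta(u)$ under ${\bf P}$. Choose
$\theta=2\Delta+N-1$ and take the trace in eq.~(\ref{key}). Since
$\ln N-J_t\le2\ln N$, we obtain
\begin{equation}\label{true}
{\bf P}(u>2\Delta-1)\ge\Prob(J_t<\ln N-2\Delta)-L^{-4}.
\end{equation}
Whatever the state before a pulse, the mean of $-\ln p_a$ for that pulse is at
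most $\bar s$. Therefore $p_{a_1}\cdots p_{a_b}\ge e^{-\Delta}$ except with
${\bf P}$ probability at most $b\bar s/\Delta$.

Let $N'=N$ for $d_\rho$ and $N'=N^2$ for $d_\diamond$. If both this event and
the event in eq.~(\ref{true}) occur, then
\begin{equation}\label{heavy}
q_i\,p_{a_1}\cdots p_{a_t}\ge q_i\,p_{a_1}\cdots p_{a_{b+t}}>e^{\Delta-1}/N' .
\end{equation}
The weights on the left sum to $1$, so at most $N'e^{1-\Delta}$ labels
$(i,a_1,\dots,a_t)$ have weight above $e^{\Delta-1}/N'$. Let $P$ project on the
span of the corresponding vectors $UK_{a_t}\cdots UK_{a_1}|i\rangle$. In the
state at time $t$, the expectation of $P$ is at least
\[
\Prob(J_t<\ln N-2\Delta)-b\bar s/\Delta-L^{-4}.
\]
In the state $\rho_*$, or $\rho_*\otimes\one/N$, eqs.~(\ref{good3}) and
(\ref{star}) show that it is at most $e^{1-\Delta}L^{45}+4L^{-4}\le5L^{-4}$. The
difference of the two expectations bounds the trace distance from below. This
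proves eq.~(\ref{lower}) and the Theorem.

\emph{Proof of the Corollary.} By eq.~(\ref{order}), $w\ge\ln L$, so the Theorem
applies for large $N$. The same equation gives $s\le2\ln L$ and
$\bar s\le2w$, whence $bs\le b\bar s\le102w$. Also $t_*\le L$. For $j=2,3$,
\begin{equation}
\E\big[\xi^j;\ \xi>20\ln L\big]
\le\kappa\sup_{y>20\ln L}y^je^{-y/2}\le L^{-5},
\end{equation}
and consequently
\begin{equation}\label{moments}
v\le20s\ln L+L^{-5},\qquad\E|\xi-s|^3\le20v\ln L+L^{-5}.
\end{equation}
The first bound gives $vt_*=o(\ln^2N)$. Choose $\Delta=(w\ln N)^{1/2}$. Then
$b\bar s/\Delta\to0$, while $\Delta$ and $bs$ are $o(\ln N)$. Part (a) follows
from Chebyshev's inequality and monotonicity, using $\xi_0\ge0$ for mixed
states.

For (b) choose $\Delta=(w\sqrt{vt_*})^{1/2}$. Then $b\bar s/\Delta\to0$, while
$\Delta$ and $bs$ are $o(\sqrt{vt_*})$. The times in question are
$t_*(1+o(1))$. By eq.~(\ref{moments}), the Berry--Esseen error for $J_t$ at
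these times is $O(\ln L/\sqrt{vt_*})+o(1)$, which tends to zero. Both bounds of
the Theorem therefore tend to the right side of eq.~(\ref{profile}). For
$d_\diamond$, the value $\xi_0=-\ln N$ moves the threshold from $\ln N$ to
$2\ln N$, and the argument is otherwise the same. \hfill$\square$

\section{Concluding remarks}\label{sec:concl}

Three amounts of information govern the approach to equilibrium: the entropy
$\ln N$ that must be produced, its fluctuation $\sqrt{vt_*}$, and the resolution
$w$ of our estimates. The transition is sharp when $\ln N\gg w$, and Gaussian
when in addition $\sqrt{vt_*}\gg w$. We now check these conditions in the main
cases.

\emph{Strong pulses.} Suppose that the number of $K_a$ is bounded and the $p_a$
are bounded below. Since $\|K_a\|\le1$, we have $L=O(\ln N)$ and
$w=O(\ln\ln N)$, with no further condition on the interaction. There is always a
cutoff at $\ln N/s$. If $v$ stays away from zero, the transition is Gaussian,
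with a width of order $\sqrt{\ln N}$ pulses. If the $p_a$ are equal, the Theorem
bounds the width by $O(\ln\ln N)$ at any fixed accuracy. These statements cover
every fixed nonunitary channel acting on a tensor factor of the shell. They
also cover random channels whose distribution is unchanged by composition with a
unitary, since one may insert an independent $U$ and condition on $\Lambda$.
Examples are mixtures of $k$ independent Haar unitaries with arbitrary fixed
weights, and a Haar random $S$ with a photon space of fixed dimension $k$.

\emph{Weak pulses.} In the regime of Ref.~\cite{Bander}, a pulse scatters with a
small probability $\epsilon$. Let $p_0=1-\epsilon$ and, for a fixed number of
other outcomes, let $p_a=\epsilon c_a$ with fixed $c_a>0$ and
$\|K_a\|^2=O(\epsilon)$. As $\epsilon\to0$, we have $\kappa=O(1)$,
$\bar s=O(s)$, and
\begin{equation}
s\sim\epsilon\ln(1/\epsilon),\qquad s_2\sim2\epsilon,\qquad
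v\sim\epsilon\ln^2(1/\epsilon).
\end{equation}
Provided $\ln(1/\epsilon)=o(\sqrt{\ln N})$, equilibrium is reached abruptly at
\begin{equation}
t_*\sim\frac{\ln N}{\epsilon\ln(1/\epsilon)} .
\end{equation}
The transition is Gaussian if $\ln(1/\epsilon)=o((\ln N)^{1/3})$. The
Hilbert--Schmidt contraction rate $r$ alone would give the time $\ln N/s_2$,
which is too long by the diverging factor $\frac12\ln(1/\epsilon)$.

\emph{Local rotations.} Haar measure entered only through the moments in
eq.~(\ref{three}), with $n\le n_0=\lfloor12L^2\rfloor$. Each is a sum of
$N^{4n}$ monomials with coefficients at most $4^h(4\lambda)^n\le N^n$. Suppose
that $\E\,U^{\otimes n_0}\otimes\bar U^{\otimes n_0}$ is within $N^{-5n_0}$ of
its Haar value in operator norm. The same then holds for smaller $n$, which give
subrepresentations. Each moment changes by at most $1$, which the factor
$\frac12$ in eq.~(\ref{total}) absorbs, so the Theorem holds for this
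distribution of $U$. Brand\~ao, Harrow and Horodecki \cite{BHH} consider a line
of $\log_2N$ qubits, with Haar random gates applied to randomly chosen
neighboring pairs. They show that after $g$ gates this operator norm distance is
at most $[1-(Cn_0^{11}\log_2N)^{-1}]^g$, with $C$ an absolute constant. So $U$
may be a circuit of polynomially many in $L$ local gates, drawn once and
repeated after every pulse.

Some condition on $U$ is necessary: if $U=\one$ and $\Lambda$ acts on one tensor
factor, the other factor never relaxes. Our result replaces the phase postulate
of Ref.~\cite{Bander} by a statement about almost all rotations. It does not
decide the matter for a prescribed rotation, such as one generated by a given
Hamiltonian. We have not optimized the numerical constants, and we do not claim
that the range of $\epsilon$ above is the largest possible.

\end{document}
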